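\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\avgint{\Xint-}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}
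\DeclareMathOperator{\sgn}{sgn}

\title[The bump theorems for matrix weights]{A short proof of the two weight bump theorems for matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cruz-Uribe, Isralowitz and Moen proved that Orlicz bump conditions on a pair of matrix weights imply two weight inequalities for fractional maximal operators, fractional integrals and Calder\'on--Zygmund operators. We give one short proof of all three theorems. Reducing operators and convex body domination are replaced by Gaussian elimination and a scalar stopping time.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a single short proof of the three $A_p$ bump theorems for matrix weights due to Cruz-Uribe, Isralowitz and Moen~\cite{CIM}. We begin with the scalar theory that these theorems generalize.

For a pair of scalar weights $(u,v)$, the two weight $A_p$ condition
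\[ \sup_Q \left(\avgint_Q u\,dx\right)^{\frac1p}\left(\avgint_Q v^{-\frac{p'}{p}}\,dx\right)^{\frac1{p'}}<\infty \]
does not guarantee that the classical operators map $L^p(v)$ into $L^p(u)$. Neugebauer~\cite{N} saw that it does once the averages are enlarged, and P\'erez~\cite{P94,P95} measured the enlargement with Orlicz norms. A Young function is a convex, increasing function $\Phi$ on $[0,\infty)$ such that $\Phi(0)=0$ and $\Phi(t)/t\to\infty$ as $t\to\infty$. We write
\[ \bar\Phi(t)=\sup_{s>0}\,\{st-\Phi(s)\},\qquad
\|f\|_{\Phi,Q}=\inf\bigg\{\lambda>0:\avgint_Q\Phi\Big(\frac{|f|}{\lambda}\Big)\,dx\le1\bigg\}. \]
H\"older's inequality then takes the form
\begin{equation}\label{eqn:holder}
\avgint_Q|fg|\,dx\le 2\|f\|_{\Phi,Q}\|g\|_{\bar\Phi,Q}.
\end{equation}
For $1<p\le q<\infty$, we say that $\Phi\in B_{p,q}$ if
\[ \int_1^\infty\frac{\Phi(t)^{\frac qp}}{t^q}\,\frac{dt}{t}<\infty, \]
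and we let $B_p=B_{p,p}$. Bump conditions built from these classes were shown to be sufficient for maximal operators and fractional integrals by P\'erez~\cite{P94,P95} and by Cruz-Uribe and Moen~\cite{CM}, and for singular integrals by Lerner~\cite{L13}.

\medskip

We now turn to matrix weights, that is, locally integrable $n\times n$ matrix functions on $\R^d$ that are positive definite almost everywhere. The space $L^p(V)$ consists of the functions $F:\R^d\to\C^n$ for which $\|F\|_{L^p(V)}=\|V^{\frac1p}F\|_{L^p}$ is finite. Given matrix weights $U,V$, exponents $1<p\le q<\infty$ and $0\le\alpha<d$, and Young functions $\Phi,\Psi$, define
\[ [U,V]_{p,q,\Phi,\Psi}=\sup_Q|Q|^{\frac\alpha d+\frac1q-\frac1p}
\Big\|\,\big\|\,|U(x)^{\frac1q}V(y)^{-\frac1p}|_\op\big\|_{\Phi_y,Q}\Big\|_{\Psi_x,Q}. \]
The inner norm is taken in $y$ and the outer norm in $x$. When $\Psi(t)=t^q$ we denote this quantity by $[U,V]_{p,q,\Phi}$.

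The first theorem concerns the two weight, fractional version of the maximal operator of Christ and Goldberg~\cite{CG,G},
\[ M_{\alpha,U,V}f(x)=\sup_{Q\ni x}|Q|^{\frac\alpha d}\avgint_Q|U(x)^{\frac1q}V(y)^{-\frac1p}f(y)|\,dy. \]

\begin{theorem}\label{thm:max}
Let $0\le\alpha<d$, $1<p\le q<\infty$ and $\bar\Phi\in B_{p,q}$. If $[U,V]_{p,q,\Phi}<\infty$, then for all $f\in L^p(\R^d,\C^n)$,
\[ \|M_{\alpha,U,V}f\|_{L^q}\lesssim[U,V]_{p,q,\Phi}\|f\|_{L^p}. \]
\end{theorem}

The second concerns the fractional integral $I_\alpha F(x)=\int_{\R^d}|x-y|^{\alpha-d}F(y)\,dy$.

\begin{theorem}\label{thm:frac}
Let $0<\alpha<d$, $1<p\le q<\infty$, $\bar\Phi\in B_{p,q}$ and $\bar\Psi\in B_{q'}$. If $[U,V]_{p,q,\Phi,\Psi}<\infty$, then
\[ \|I_\alpha F\|_{L^q(U)}\lesssim[U,V]_{p,q,\Phi,\Psi}\|F\|_{L^p(V)}. \]
\end{theorem}

The third concerns Calder\'on--Zygmund operators, acting on each component of a vector function. Such an operator $T$ is bounded on $L^2(\R^d)$ and satisfies $T\phi(x)=\int K(x,y)\phi(y)\,dy$ for a.e.\ $x$ outside the support of $\phi$. Here $\phi\in C_c^\infty$ or, equivalently, $\phi$ is bounded with compact support. The kernel obeys $|K(x,y)|\le C|x-y|^{-d}$ and, for some $\delta>0$,
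\[ |K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\le \frac{C|h|^\delta}{|x-y|^{d+\delta}},\qquad |x-y|>2|h|. \]

\begin{theorem}\label{thm:czo}
Let $\alpha=0$, $1<p<\infty$, $\bar\Phi\in B_p$ and $\bar\Psi\in B_{p'}$. If $[U,V]_{p,p,\Phi,\Psi}<\infty$ and $T$ is a Calder\'on--Zygmund operator, then
\[ \|TF\|_{L^p(U)}\lesssim[U,V]_{p,p,\Phi,\Psi}\|F\|_{L^p(V)}. \]
\end{theorem}

\begin{remark}
These are Theorems 1.6, 1.10 and 1.14 in the arXiv version of~\cite{CIM}. There it is also assumed that $\frac1p-\frac1q\le\frac\alpha d$, which we will not use. The formula for $[U,V]_{p,q,\Phi}$ displayed there lacks the power $q$ on the inner norm. This is a misprint, as the restatement of the condition in Section~2 of that paper shows.
\end{remark}

The proofs in~\cite{CIM} first rewrite the bump conditions in terms of reducing operators, which come from John's ellipsoid theorem. They then take three different routes. Theorem~\ref{thm:max} follows the method of~\cite{G}, with shifted dyadic grids, an auxiliary maximal operator, a decomposition into level sets, and a stopping time estimate for a supremum of reducing operators. Theorem~\ref{thm:frac} combines that estimate with a dyadic model for $I_\alpha$ and a second stopping time. Theorem~\ref{thm:czo} rests on the convex body domination theorem of Nazarov, Petermichl, Treil and Volberg~\cite{NPTV}.

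Each of these routes has since been reworked. Lerner, Li, Ombrosi and Rivera-R\'{\i}os~\cite[Lemma~3.1]{LLOR} dominated the dyadic, one weight maximal operator by a sparse operator built from reducing operators. Cruz-Uribe, Laukkarinen and Moen~\cite{CLM} proved convex body domination for $I_\alpha$ and deduced bump estimates from it. Hyt\"onen~\cite{H} isolated the passage from scalar to convex body bounds. Laukkarinen and Lorist~\cite{LL} showed that it can be made for general sparse forms, and used an Auerbach basis in place of the John ellipsoid.

All of these arguments obtain coordinates adapted to a cube from an extremal problem in convex geometry. Our observation is that Gaussian elimination is enough (Lemma~\ref{lemma:elim}). It splits a vector function into $n$ scalar pieces by explicit formulas, with an estimate that holds for all matrices at once, and so for $U(x)^{\frac1q}$ at every point $x$. As a result, one scalar stopping time, which does not depend on the weights, serves for all three operators. The bump conditions are then used exactly as they are stated. We need no convex bodies, reducing operators or shifted dyadic grids, and we quote no result about matrix weights or sparse domination.

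\begin{remark}
Apart from Lemma~\ref{lemma:elim}, the ingredients are known. The stopping time is a version of Lerner's~\cite{L16}, and the idea of running it simultaneously on coordinates adapted to the function comes from~\cite[Lemma~3.2]{NPTV}. The pointwise bounds it gives are close to those in~\cite{NPTV,CLM,LLOR}, and we claim only the shorter proof. The final summation is the scalar one (see~\cite{P94,CMP}). For the use of H\"older's inequality with iterated Orlicz norms, compare the work on commutators in~\cite{IPT,CLM}.
\end{remark}

The paper has four more sections. Section~\ref{section:elim} states the two scalar, unweighted results that we quote and proves the elimination lemma. Section~\ref{section:stop} contains the stopping time. We prove Theorem~\ref{thm:max} in Section~\ref{section:max}, and Theorems~\ref{thm:frac} and~\ref{thm:czo} in Section~\ref{section:int}.

Cubes are half open, with sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $3Q$ is the concentric cube with side length $3\ell(Q)$. The dyadic subcubes of $Q$ are those obtained from it by repeated bisection. The constant in $X\lesssim Y$ may depend on $d$, $n$, $\alpha$, $T$, the exponents and the Young functions, but never on the weights.

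\section{Preliminaries and Gaussian elimination}\label{section:elim}

Let $M$ be the Hardy--Littlewood maximal operator, and define
\[ T_*\phi(z)=\sup_{r>0}\bigg|\int_{|y-z|>r}K(z,y)\phi(y)\,dy\bigg|,\qquad
M_{\beta,\Phi}f(x)=\sup_{Q\ni x}|Q|^{\frac\beta d}\|f\|_{\Phi,Q}. \]
The first result we quote is classical~\cite[Chapters~2 and~5]{D}: the operators $M$, $T$ and $T_*$ are of weak type $(1,1)$. The second is due to P\'erez~\cite{P95} when $p=q$, and to Cruz-Uribe and Moen~\cite[Theorem~3.3]{CM} when $p<q$: if $1<p\le q<\infty$, $\frac\beta d=\frac1p-\frac1q$ and $\Phi\in B_{p,q}$, then
\begin{equation}\label{eqn:orlicz}
\|M_{\beta,\Phi}f\|_{L^q}\lesssim\|f\|_{L^p}.
\end{equation}

The following lemma is all the linear algebra that we need.

\begin{lemma}\label{lemma:elim}
Given a cube $R$ and a bounded function $F:R\to\C^n$, there exist bounded scalar functions $\phi_1,\dots,\phi_n$ and vectors $v_1,\dots,v_n\in\C^n$ such that
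\[ F=\sum_{j=1}^n\phi_jv_j\quad\text{a.e.\ on }R,\qquad \avgint_R|\phi_j|\,dy\le1, \]
and, for every $n\times n$ matrix $A$,
\begin{equation}\label{eqn:elim}
\sum_{j=1}^n|Av_j|\le2^n\avgint_R|AF(y)|\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_1=F$. Given $F_j$ whose first $j-1$ components vanish a.e., let $h$ be its $j$-th component and put
\[ \phi_j=\frac{h}{\avgint_R|h|\,dy},\qquad v_j=\avgint_RF_j\,\overline{\sgn h}\,dy,\qquad F_{j+1}=F_j-\phi_jv_j. \]
(If $h=0$ a.e., take $\phi_j=0$ and $v_j=0$.) The first $j-1$ components of $v_j$ are zero and the $j$-th is $\avgint_R|h|\,dy$, so the first $j$ components of $F_{j+1}$ vanish a.e. In particular $F_{n+1}=0$, which is the required decomposition. Moreover,
\[ |Av_j|\le\avgint_R|AF_j|\,dy,\qquad\text{and hence}\qquad \avgint_R|AF_{j+1}|\,dy\le2\avgint_R|AF_j|\,dy. \]
Thus $|Av_j|\le2^{j-1}\avgint_R|AF|\,dy$, and we sum over $j$.
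\end{proof}

\begin{remark}
Lemma~\ref{lemma:elim} does the work of the John ellipsoid in~\cite[Lemma~4.1]{H} and of the Auerbach basis in~\cite[Lemma~2.1]{LL}. Those give constants that are polynomial in $n$, but the dependence on $n$ plays no role in the theorems above.
\end{remark}

\section{The stopping time}\label{section:stop}

Throughout this section, fix a measurable $n\times n$ matrix function $A$ and a bounded function $F:\R^d\to\C^n$. Given a cube $Q$ and $x\in Q$, define
\begin{align*}
a_Q(x)&=|Q|^{\frac\alpha d}\avgint_{3Q}|A(x)F(y)|\,dy,\\
\Mm_Q(x)&=\sup_{x\in R\subset3Q}|R|^{\frac\alpha d}\avgint_R|A(x)F(y)|\,dy,\\
\Ii_Q(x)&=\int_{3Q}\frac{|A(x)F(y)|}{|x-y|^{d-\alpha}}\,dy,\\
\Tt_Q(x)&=|A(x)\,T(F\chi_{3Q})(x)|,
\end{align*}
where the supremum is over cubes $R$. Set all four functions equal to zero outside $Q$. Statements about $\Ii_Q$ assume that $\alpha>0$, and statements about $\Tt_Q$ that $\alpha=0$. When no singular integral is involved, take $T=0$.

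A family $\Ss$ of cubes is sparse if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\Ss$, with $|E_Q|\ge\frac12|Q|$.

\begin{proposition}\label{prop:sparse}
For every cube $Q_0$ there is a sparse family $\Ss$ such that, almost everywhere,
\[ \Mm_{Q_0}\lesssim\sup_{Q\in\Ss}a_Q,\qquad \Ii_{Q_0}\lesssim\sum_{Q\in\Ss}a_Q,\qquad \Tt_{Q_0}\lesssim\sum_{Q\in\Ss}a_Q. \]
The constants depend only on $d$, $n$, $\alpha$ and $T$.
\end{proposition}

\begin{proof}
Fix a cube $Q$. Apply Lemma~\ref{lemma:elim} on $3Q$ and extend each $\phi_j$ by zero, so that $\|\phi_j\|_{L^1}\le3^d|Q|$. By the weak type inequalities there is $\lambda=\lambda(d,n,T)$ such that the set where $\max_j\,(M\phi_j+|T\phi_j|+T_*\phi_j)>\lambda$ has measure less than $\frac12|Q|$. Enclose this set in an open set $\Omega$ with $|\Omega|<\frac12|Q|$. Let $\Pp(Q)$ be the family of maximal dyadic subcubes of $Q$ contained in $\Omega$. These cubes partition $Q\cap\Omega$, and $Q$ is not one of them.

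Let $x\in Q$. If $x$ lies in a cube $P\in\Pp(Q)$, put $\ell=\ell(P)$ and choose a point $z\notin\Omega$ in the dyadic parent of $P$. If $x\notin\Omega$, put $\ell=0$, $z=x$ and $P=3P=\emptyset$, and let $\Mm_P=\Ii_P=\Tt_P=0$. We claim that for a.e.\ $x\in Q$,
\begin{equation}\label{eqn:step}
\begin{gathered}
\Mm_Q(x)\le\max\{Ca_Q(x),\Mm_P(x)\},\\
\Ii_Q(x)\le Ca_Q(x)+\Ii_P(x),\qquad \Tt_Q(x)\le Ca_Q(x)+\Tt_P(x).
\end{gathered}
\end{equation}

We first prove three scalar estimates. In both cases $|x-y|\ge\ell$ for $y\notin3P$, and $|x-z|\le2\sqrt d\,\ell$. Since $M\phi_j(z)\le\lambda$, it follows that
\begin{equation}\label{eqn:balls}
\int_{|y-x|\le r}|\phi_j(y)|\,dy\lesssim r^d\qquad\text{for all }r\ge\ell.
\end{equation}
If $x\in R\subset3Q$ and $R\not\subset3P$, then $\ell(R)\ge\ell$, and so by~\eqref{eqn:balls},
\begin{equation}\label{eqn:scalarM}
|R|^{\frac\alpha d}\avgint_R|\phi_j|\,dy\lesssim|Q|^{\frac\alpha d}.
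\end{equation}
Next, let $r_k=2^{1-k}\sqrt d\,\ell(Q)$, $k\ge0$. The annuli $r_{k+1}<|y-x|\le r_k$ cover $3Q\setminus\{x\}$, and those that meet $3Q\setminus3P$ have $r_k\ge\ell$. Hence, again by~\eqref{eqn:balls},
\begin{equation}\label{eqn:scalarI}
\int_{3Q\setminus3P}\frac{|\phi_j(y)|}{|x-y|^{d-\alpha}}\,dy\lesssim\sum_{k\ge0}r_k^\alpha\lesssim|Q|^{\frac\alpha d}.
\end{equation}
Finally, for a.e.\ $x$,
\begin{equation}\label{eqn:scalarT}
|T(\phi_j\chi_{3Q\setminus3P})(x)|\lesssim1.
\end{equation}
If $x\notin\Omega$, this holds because $|T\phi_j(x)|\le\lambda$. Otherwise, let $r=4\sqrt d\,\ell$. Then $|x-z|\le r/2$ and $3P\subset\{y:|y-z|\le r\}$. By the kernel estimates, the left-hand side of~\eqref{eqn:scalarT} is at most
\[ \bigg|\int_{|y-z|>r}K(z,y)\phi_j(y)\,dy\bigg|
+C\int_{|y-z|>r}\frac{r^\delta|\phi_j(y)|}{|y-z|^{d+\delta}}\,dy
+\frac{C}{\ell^d}\int_{|y-z|\le r}|\phi_j(y)|\,dy. \]
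This is bounded by $T_*\phi_j(z)+CM\phi_j(z)\lesssim\lambda$.

We now return to $F$. Since $3P\subset3Q$ and $F=\sum_j\phi_jv_j$ on $3Q$,
\begin{gather*}
|A(x)F(y)|\le\sum_j|\phi_j(y)|\,|A(x)v_j|,\qquad y\in3Q,\\
T(F\chi_{3Q})=T(F\chi_{3P})+\sum_jT(\phi_j\chi_{3Q\setminus3P})\,v_j.
\end{gather*}
By~\eqref{eqn:elim} with the matrix $A(x)$, we have $|Q|^{\frac\alpha d}\sum_j|A(x)v_j|\le2^na_Q(x)$. So the three inequalities in~\eqref{eqn:step} follow from \eqref{eqn:scalarM}, \eqref{eqn:scalarI} and \eqref{eqn:scalarT}, respectively.

To finish, let $\Ss_0=\{Q_0\}$, $\Ss_{k+1}=\bigcup_{Q\in\Ss_k}\Pp(Q)$ and $\Ss=\bigcup_k\Ss_k$. The sets $E_Q=Q\setminus\bigcup_{P\in\Pp(Q)}P$ show that $\Ss$ is sparse. The cubes in $\Ss_k$ have total measure at most $2^{-k}|Q_0|$, so a.e.\ $x\in Q_0$ lies in only finitely many cubes $Q_0\supset\dots\supset Q_m$ of $\Ss$. Apply~\eqref{eqn:step} to each of these in turn. At $Q_m$ we have $P=\emptyset$, so no remainder is left.
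\end{proof}

\section{Proof of Theorem~\ref{thm:max}}\label{section:max}

In this section and the next, $A=U^{\frac1q}$, $f=V^{\frac1p}F$ and $\frac\beta d=\frac1p-\frac1q$. We abbreviate $[U,V]_{p,q,\Phi,\Psi}$ to $[U,V]$, where $\Psi(t)=t^q$ in the case of Theorem~\ref{thm:max}. Assume for now that $F\in L^p(V)$ is bounded and has compact support. Let $Q_0=[-N,N)^d$, and let $\Ss$ be the family given by Proposition~\ref{prop:sparse}. For $Q\in\Ss$ put
\[ b_Q(x)=|3Q|^{\frac{\alpha-\beta}d}\big\|\,|U(x)^{\frac1q}V(y)^{-\frac1p}|_\op\big\|_{\Phi_y,3Q},
\qquad m_Q=|3Q|^{\frac\beta d}\|f\|_{\bar\Phi,3Q}. \]
Then
\begin{equation}\label{eqn:three}
a_Q\le2m_Qb_Q\chi_Q,\qquad \|b_Q\|_{\Psi,3Q}\le[U,V],\qquad m_Q\le M_{\beta,\bar\Phi}f\ \text{ on }Q.
\end{equation}
The first inequality is~\eqref{eqn:holder} applied to $|A(x)F(y)|\le|U(x)^{\frac1q}V(y)^{-\frac1p}|_\op|f(y)|$. The other two hold by definition.

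\begin{proof}[Proof of Theorem~\ref{thm:max}]
By Proposition~\ref{prop:sparse}, \eqref{eqn:three} and~\eqref{eqn:orlicz},
\begin{align*}
\int_{\R^d}\Mm_{Q_0}^q\,dx
&\lesssim\sum_{Q\in\Ss}m_Q^q\int_{3Q}b_Q^q\,dx
\lesssim[U,V]^q\sum_{Q\in\Ss}|E_Q|\,m_Q^q\\
&\le[U,V]^q\int_{\R^d}(M_{\beta,\bar\Phi}f)^q\,dx
\lesssim[U,V]^q\|f\|_{L^p}^q.
\end{align*}
As $N\to\infty$, $\Mm_{Q_0}$ increases to $M_{\alpha,U,V}f$. For an arbitrary $f\in L^p$, apply this to the truncations
\begin{equation}\label{eqn:trunc}
F\chi_{\{y\,:\,|y|\le k,\ |F(y)|\le k\}},\qquad k\ge1,
\end{equation}
of $F=V^{-\frac1p}f$, and use monotone convergence.
\end{proof}

\section{Proof of Theorems~\ref{thm:frac} and~\ref{thm:czo}}\label{section:int}

We prove the two theorems together; for Theorem~\ref{thm:czo}, $q=p$ and $\alpha=\beta=0$. Let $g\ge0$ with $\|g\|_{L^{q'}}=1$. By \eqref{eqn:three} and~\eqref{eqn:holder},
\begin{align*}
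\sum_{Q\in\Ss}\int_{\R^d}a_Q\,g\,dx
&\lesssim\sum_{Q\in\Ss}|Q|\,m_Q\avgint_{3Q}b_Q\,g\,dx
\lesssim[U,V]\sum_{Q\in\Ss}|E_Q|\,m_Q\|g\|_{\bar\Psi,3Q}\\
&\le[U,V]\int_{\R^d}M_{\beta,\bar\Phi}f\;M_{0,\bar\Psi}g\,dx
\lesssim[U,V]\,\|f\|_{L^p}.
\end{align*}
In the last step we used H\"older's inequality, and then~\eqref{eqn:orlicz} for $\bar\Phi\in B_{p,q}$ and for $\bar\Psi\in B_{q'}$. By duality and Proposition~\ref{prop:sparse},
\[ \|\Ii_{Q_0}\|_{L^q}\lesssim[U,V]\,\|F\|_{L^p(V)},\qquad \|\Tt_{Q_0}\|_{L^p}\lesssim[U,V]\,\|F\|_{L^p(V)} \]
in the respective cases, uniformly in $N$.

For the fractional integral, let $N\to\infty$ and apply monotone convergence to the truncations~\eqref{eqn:trunc}. For every $F\in L^p(V)$ we get
\[ \bigg\|\int_{\R^d}\frac{|U(x)^{\frac1q}F(y)|}{|x-y|^{d-\alpha}}\,dy\bigg\|_{L^q(dx)}\lesssim[U,V]\,\|F\|_{L^p(V)}. \]
Since $U(x)$ is invertible a.e., the integral defining $I_\alpha F$ converges absolutely a.e., and Theorem~\ref{thm:frac} follows.

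For the singular integral, $\Tt_{Q_0}=|U^{\frac1p}TF|\chi_{Q_0}$ once $Q_0$ contains the support of $F$. Letting $N\to\infty$ gives Theorem~\ref{thm:czo} for bounded $F$ of compact support. The truncations~\eqref{eqn:trunc} show that such functions are dense in $L^p(V)$, so $T$ extends to the whole space with the same bound. \qed

\begin{remark}
The Young functions affect the constants only through the norms of the two Orlicz maximal operators. In particular,
\[ \|T\|_{L^p(V)\to L^p(U)}\le C(d,n,T)\,[U,V]_{p,p,\Phi,\Psi}\,\|M_{0,\bar\Phi}\|_{L^p\to L^p}\|M_{0,\bar\Psi}\|_{L^{p'}\to L^{p'}}. \]
This is the form of Theorem~\ref{thm:czo} from which the quantitative one weight estimate in~\cite{CIM} is derived.
\end{remark}

\end{document}
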